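# A short proof of the gradient-flow characterization of nonlocal cross-interaction systems on graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heinze, Pietschmann and Schmidtchen characterized the weak solutions of a two-species nonlocal interaction system on a graph as the curves of maximal slope of the interaction energy, for an upwind transport quasi-metric. We give a short self-contained proof for all $1<p<\infty$ and all concave upwind mobilities, singular measures included. The equation is obtained by differentiating one scalar inequality.

## 1. Known results and what is new

The characterization is due to Esposito, Patacchini, Schlichting and Slepčev [EPSS] for one species, $p=2$ and linear mobility. The general case is [HPS, Theorem 3.26], the result announced in the abstract of that paper. Later work [EHS, EHPS] builds on this framework, and I know of no different proof.

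The known proof has three stages.

1. It constructs a flux of minimal action along every absolutely continuous curve, following [DNS]. This takes moment bounds, a compactness theorem for the continuity equation, lower semicontinuity of the action and existence of geodesics [HPS, 2.13, 2.21, 2.22, 2.26, 2.31].
2. It proves a chain rule for that flux by two mollifications and two truncations [HPS, Appendix A].
3. It identifies the flux through the equality case of a Finslerian Hölder inequality [HPS, 3.5, 3.22].

**What is new** is a proof that needs none of these stages. We prove the upper gradient inequality for the tilted energies $\mathcal E(\rho)-\lambda\int\varphi\,d\rho$. Along a curve of maximal slope it is an equality at $\lambda=0$, and its derivative in $\lambda$ is the weak form of the equation. No unknown flux has to be constructed or identified. The chain rule is replaced by the midpoint identity for a quadratic form.

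The proof uses no result of [HPS] or [EPSS]. The tilting is modelled on the comparison of "horizontal and vertical derivatives" in [AGS, G]. The use of affine majorants in Lemma 1 is the classical device behind semicontinuity theorems of Goffman–Serrin type [GS].

The printed statement in [HPS] needs two corrections: an exponent in the flux, and the continuity condition on the edge weight. Section 4 shows that it is false without them.

## 2. Setting and statement

Fix $1<p<\infty$, $q=p/(p-1)$ and $\beta_1,\beta_2>0$. Write $\bar\nabla\xi(x,y)=\xi(y)-\xi(x)$, and let $\nu^\top$ be the image of a measure $\nu$ under $(x,y)\mapsto(y,x)$.

**Graph.** Let $\mu$ be a finite positive measure on $\mathbb R^d$. Let $\eta:\mathbb R^{2d}\to[0,\infty)$ be Borel, symmetric and zero on the diagonal. Put $G=\{\eta>0\}$ and $w(x,y)=|x-y|^q\eta(x,y)$. We assume conditions (MB2) and (BC) of [HPS]:
$$
\sup_x\int\big(|x-y|^q\vee|x-y|^{pq}\big)\eta\,d\mu(y)<\infty,\qquad
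\lim_{\delta\downarrow0}\sup_x\int_{|x-y|<\delta}w\,d\mu(y)=0. \tag{1}
$$

**Mobility.** Let $R,S\in(0,\infty]$. Let $m\ge0$ be continuous and concave on $[0,R)\times[0,S)$, with $m(0,s)=0$. Its extension by limits to the closure of this rectangle is concave and upper semicontinuous (usc).

- If $R=S=\infty$, every probability measure is *admissible*, and we set $\kappa=\lim_{r\to\infty}m(r,0)/r$.
- Otherwise a probability measure $\sigma$ is *admissible* if $\sigma\le(R\wedge S)\mu$, and we set $\kappa=0$.

A *state* is a pair $\rho=(\rho^1,\rho^2)$ of admissible measures. Let $\mathcal S_1$ be the set of states with finite first moments. For admissible $\sigma$ with Lebesgue decomposition $u\mu+\sigma^\perp$, put
$$
\Gamma_\sigma=m(u(x),u(y))\,\mu\otimes\mu+\kappa\,\sigma^\perp\otimes\mu .
$$

**Action.** A *flux* is a pair $j=(j^1,j^2)$ of signed Radon measures on $G$. If $j^i_+=f_i\Gamma_{\rho^i}$ and $(j^i_-)^\top=g_i\Gamma_{\rho^i}$ on $G$, set
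$$
\mathcal A(\rho,j)=\sum_i\frac1{\beta_i}\int\frac{f_i^p+g_i^p}{2}\,\eta\,d\Gamma_{\rho^i}.
$$
If no such densities exist, set $\mathcal A=\infty$. This is [HPS, Definition 2.6]. The recession terms there reduce to the $\kappa$-term, because $\sigma^\perp\otimes\mu$ and $\mu\otimes\sigma^\perp$ are mutually singular and the recession function satisfies $m_\infty(r,0)=\kappa r$ and $m_\infty(0,s)=0$.

**Quasi-metric.** For a pair of functions $\xi=(\xi^1,\xi^2)$ write
$$
\langle\xi,\rho\rangle=\sum_i\int\xi^i\,d\rho^i,\qquad [\xi,j]=\frac12\sum_i\int_G\bar\nabla\xi^i\,\eta\,dj^i .
$$
A *path* on $[0,T]$ is a narrowly continuous curve of states $\rho_t$ with a Borel family of fluxes $j_t$ solving the continuity equation
$$
\int_0^T\big(\langle\partial_t\varphi_t,\rho_t\rangle+[\varphi_t,j_t]\big)\,dt=0\qquad\text{for all }\varphi\in C_c^\infty((0,T)\times\mathbb R^d)^2 .
$$
Let $\mathcal T(\rho,\tilde\rho)^p$ be the infimum of $\int_0^1\mathcal A\,dt$ over paths on $[0,1]$ from $\rho$ to $\tilde\rho$. Concatenating rescaled paths gives the triangle inequality.

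A curve $\rho:[0,T]\to\mathcal S_1$ is in $AC^p$ if, for some $v\in L^p(0,T)$, we have $\mathcal T(\rho_s,\rho_t)\le\int_s^tv$ whenever $0\le s\le t\le T$. As in any quasi-metric space, the metric derivative
$$|\rho'_t|=\lim_{s\downarrow t}\frac{\mathcal T(\rho_t,\rho_s)}{s-t}$$
then exists for a.e. $t$ and lies in $L^p$ [RMS, Proposition 2.2].

**Energy.** The kernels $K^{ik}:\mathbb R^{2d}\to\mathbb R$ are symmetric, $K^{12}=K^{21}$, and
$$|K^{ik}(z)-K^{ik}(z')|\le L_K\big(|z-z'|\vee|z-z'|^p\big).$$
Cutting a segment into pieces of length at most $1$ shows that they are $L_K$-Lipschitz. For $\rho\in\mathcal S_1$ put
$$
V^i_\rho(x)=\sum_k\int K^{ik}(x,z)\,d\rho^k(z),\qquad \mathcal E(\rho)=\tfrac12\langle V_\rho,\rho\rangle .
$$
Define the dual action and the dissipation by
$$
H_\rho(\xi)=\sum_i\beta_i^{q-1}\int(\bar\nabla\xi^i)_+^q\,\eta\,d\Gamma_{\rho^i},\qquad \mathcal D(\rho)=H_\rho(-V_\rho),
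$$
and the De Giorgi functional by
$$
\mathcal G_{s,t}(\rho)=\mathcal E(\rho_t)-\mathcal E(\rho_s)+\int_s^t\Big(\frac1q\mathcal D(\rho_\tau)+\frac1p|\rho'_\tau|^p\Big)d\tau .
$$

**Equation.** The upwind flux of $\rho\in\mathcal S_1$ is
$$
J^i_\rho=h_i\Gamma_{\rho^i}-(h_i\Gamma_{\rho^i})^\top\ \text{ on }G,\qquad h_i=(-\beta_i\bar\nabla V^i_\rho)_+^{\,q-1}.
$$
A curve $\rho:[0,T]\to\mathcal S_1$ is a *weak solution* if $(\rho_t,J_{\rho_t})$ is a path.

> **Theorem.** Assume at least one of the following:
>
> (a) $\eta$ is continuous, or merely usc, off the diagonal;
>
> (b) $\sup_x\int\eta(x,y)\,d\mu(y)<\infty$;
>
> (c) $R\wedge S<\infty$, or $m(r,r)=o(r)$ as $r\to\infty$.
>
> Then $\mathcal D^{1/q}$ is a one-sided strong upper gradient: every $\rho\in AC^p$ satisfies
> $$\mathcal E(\rho_t)-\mathcal E(\rho_s)\ge-\int_s^t\mathcal D(\rho_\tau)^{1/q}|\rho'_\tau|\,d\tau\qquad(s\le t).$$
> For a curve $\rho:[0,T]\to\mathcal S_1$ the following are equivalent:
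>
> (i) $\rho$ is a weak solution;
>
> (ii) $\rho\in AC^p$ and $\mathcal G_{0,T}(\rho)=0$;
>
> (iii) $\rho$ is a curve of maximal slope, that is, $\rho\in AC^p$ and $\mathcal G_{s,t}(\rho)\le0$ for all $s\le t$.

## 3. Proof

We assume (a) until §3.5. Constants $C$ depend only on the data. Along a curve we write $V_t=V_{\rho_t}$.

### 3.1 Elementary facts

**Hölder's inequality.** Put $\Lambda_\sigma=\mu\otimes\mu+\sigma\otimes\mu+\mu\otimes\sigma$. Concavity gives $m(r,s)\le C(1+r+s)$. Hence, by (1),
$$
\Gamma_\sigma\le C\Lambda_\sigma,\qquad \int w\,d\Lambda_\sigma\le C,\qquad H_\rho(\xi)\le C(\operatorname{Lip}\xi)^q. \tag{2}
$$
If $\mathcal A(\rho,j)<\infty$ and $\xi$ is Lipschitz, Hölder's inequality and convexity of $r^p$ give
$$
\begin{gathered}
\int|x-y|\,\eta\,d|j^i|\le C\mathcal A(\rho,j)^{1/p},\\
[\xi,j]=\sum_i\int\bar\nabla\xi^i\,\frac{f_i+g_i}2\,\eta\,d\Gamma_{\rho^i}\le H_\rho(\xi)^{1/q}\mathcal A(\rho,j)^{1/p}.
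\end{gathered}\tag{3}
$$
For $j=J_\rho$ we have $f_i=g_i=h_i$. Therefore, for Lipschitz $\varphi$,
$$
\mathcal A(\rho,J_\rho)=\mathcal D(\rho)=-[V_\rho,J_\rho],\qquad
[\varphi,J_\rho]=\frac{d}{d\lambda}\Big|_{\lambda=0}\frac1qH_\rho(-V_\rho+\lambda\varphi). \tag{4}
$$
Differentiation under the integral is allowed because $r_+^q$ is $C^1$ and $w$ is integrable.

**Integrated continuity equation.** Suppose $\rho_t$ is narrowly continuous and $\int\mathcal A(\rho_t,j_t)\,dt<\infty$. Products $\psi(t)\xi(x)$ span a dense set of test functions. So, by (3), the continuity equation is equivalent to
$$
\langle\xi,\rho_t-\rho_s\rangle=\int_s^t[\xi,j_\tau]\,d\tau\qquad(s\le t) \tag{5}
$$
for all $\xi\in C_c^\infty(\mathbb R^d)^2$.

Identity (5) extends to Lipschitz $\xi$ if either $\xi$ is bounded or $\rho_s,\rho_t\in\mathcal S_1$. Indeed, for a standard cutoff $\chi$, mollifications of $\chi(x/n)\xi(x)$ are equi-Lipschitz and tend to $\xi$, and dominated convergence applies to both sides. For such $\xi$, (3) gives
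$$
|\langle\xi,\rho_t-\rho_s\rangle|\le C\operatorname{Lip}\xi\int_s^t\mathcal A(\rho_\tau,j_\tau)^{1/p}d\tau . \tag{6}
$$
Taking the infimum over paths,
$$
|\langle\xi,\tilde\rho-\rho\rangle|\le C\operatorname{Lip}\xi\;\mathcal T(\rho,\tilde\rho)\qquad(\rho,\tilde\rho\in\mathcal S_1). \tag{7}
$$

**Midpoint identity.** The symmetry of the kernels gives $\langle V_\rho,\tilde\rho\rangle=\langle V_{\tilde\rho},\rho\rangle$, so
$$
\mathcal E(\tilde\rho)-\mathcal E(\rho)=\big\langle\tfrac12(V_\rho+V_{\tilde\rho}),\,\tilde\rho-\rho\big\rangle . \tag{8}
$$
Also $\operatorname{Lip}V_\rho\le C$, and hence $\mathcal D\le C$.

Write $\xi_n\to\xi$ if the $\xi_n$ are equi-Lipschitz and $\bar\nabla\xi_n\to\bar\nabla\xi$ pointwise, hence locally uniformly. If $\rho_n\to\rho$ narrowly in $\mathcal S_1$, then $V_{\rho_n}\to V_\rho$, because $z\mapsto K^{ik}(y,z)-K^{ik}(x,z)$ is bounded and continuous.

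### 3.2 Upper semicontinuity

**Lemma 1.** *If states $\rho_n$ converge narrowly to $\rho$ and $\xi_n\to\xi$, then $\limsup_n H_{\rho_n}(\xi_n)\le H_\rho(\xi)$.*

*Proof.* It suffices to treat one species, so we drop the index $i$.

*Step 1. For every bounded usc $F\ge0$ on $\mathbb R^{2d}$, we have $\limsup_n\int F\,d\Gamma_{\rho_n}\le\int F\,d\Gamma_\rho$.*

Being concave and usc, $m$ is the infimum of a sequence of affine functions $a_k+b_kr+c_ks$. For admissible $\sigma=u\mu+\sigma^\perp$ put
$$
\begin{aligned}
\Lambda^k_\sigma&=a_k\,\mu\otimes\mu+b_k\,\sigma\otimes\mu+c_k\,\mu\otimes\sigma\\
&=\big(a_k+b_ku(x)+c_ku(y)\big)\mu\otimes\mu+b_k\,\sigma^\perp\otimes\mu+c_k\,\mu\otimes\sigma^\perp .
\end{aligned}
$$
The last two terms occur only if $R=S=\infty$. In that case $a_k\ge0$, $b_k\ge\kappa$ and $c_k\ge0$. Moreover $\inf b_k\le m(r,0)/r$ for all $r>0$, and $\inf c_k\le m(0,1)$. So $\inf b_k=\kappa$ and $\inf c_k=0$.

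The three measures in the second line are mutually singular. Comparing densities shows that $\Gamma_\sigma$ is the largest measure lying below every $\Lambda^k_\sigma$.

By (2), the $\Gamma_{\rho_n}$ are bounded and tight. Pass to a subsequence that realizes the limsup and converges narrowly to some $\Gamma$. The inequalities $\Gamma_{\rho_n}\le\Lambda^k_{\rho_n}$ give $\Gamma\le\Lambda^k_\rho$ for all $k$, so $\Gamma\le\Gamma_\rho$. The portmanteau theorem finishes Step 1.

*Step 2. For every $\varepsilon>0$ there is a compact $Z\subset\mathbb R^{2d}$ such that*
$$
\eta|_Z\text{ is usc}\qquad\text{and}\qquad\limsup_n\int_{Z^c}w\,d\Gamma_{\rho_n}\le\varepsilon. \tag{9}
$$
Take $Z=\{|x-y|\ge\delta,\ |x|\le2/\delta,\ |y|\le2/\delta\}$, on which $\eta$ is usc by (a). By (2) and symmetry,
$$
\int_{Z^c}w\,d\Gamma_{\rho_n}\le C\sup_x\int_{|x-y|\notin[\delta,1/\delta]}w\,d\mu(y)+C(\mu+2\rho_n)\{|x|>1/\delta\}.
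$$
As $\delta\to0$, the first term vanishes by (1), since $pq>q$. The second vanishes uniformly in $n$ by tightness.

*Step 3.* The function $\eta1_Z$ is bounded and usc, and $\bar\nabla\xi_n\to\bar\nabla\xi$ uniformly on $Z$. Step 1 with $F=(\bar\nabla\xi)_+^q\eta1_Z$, together with (9), gives
$$
\limsup_n\int(\bar\nabla\xi_n)_+^q\,\eta\,d\Gamma_{\rho_n}\le\int(\bar\nabla\xi)_+^q\,\eta\,d\Gamma_\rho+\varepsilon\sup_n(\operatorname{Lip}\xi_n)^q .
$$
Let $\varepsilon\to0$. ∎

Step 1 also shows that $t\mapsto\Gamma_{\rho^i_t}$ is Borel along narrowly continuous curves. Hence so are $H_{\rho_t}(\xi)$, $\mathcal D(\rho_t)$ and $J_{\rho_t}$.

### 3.3 The tilted upper gradient inequality

**Lemma 2.** *Let $\rho\in AC^p$ and $\varphi\in C_c^\infty(\mathbb R^d)^2$. Then $\rho$ is narrowly continuous, and $E(t)=\mathcal E(\rho_t)$ and $\Phi(t)=\langle\varphi,\rho_t\rangle$ are absolutely continuous. At every $t<T$ where $E'$, $\Phi'$ and $|\rho'|$ exist and are finite,*
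$$
-E'(t)+\lambda\Phi'(t)\le H_{\rho_t}(-V_t+\lambda\varphi)^{1/q}\,|\rho'_t|\qquad\text{for all }\lambda\in\mathbb R. \tag{10}
$$

*Proof.* The continuity statements follow from (7) and (8).

Put $t_n=t+1/n$ and $\xi_n=-\frac12(V_t+V_{t_n})+\lambda\varphi$, so that $\xi_n\to-V_t+\lambda\varphi$. Choose paths $(\sigma^n_\tau,j^n_\tau)_{\tau\in[0,1]}$ from $\rho_t$ to $\rho_{t_n}$ with
$$
L_n:=\Big(\int_0^1\mathcal A(\sigma^n_\tau,j^n_\tau)\,d\tau\Big)^{1/p}\le\mathcal T(\rho_t,\rho_{t_n})+n^{-2}.
$$
Then $nL_n\to|\rho'_t|$. By (8), (5), (3) and Hölder's inequality in $\tau$,
$$
(-E+\lambda\Phi)(t_n)-(-E+\lambda\Phi)(t)=\langle\xi_n,\rho_{t_n}-\rho_t\rangle\le L_n\Big(\int_0^1H_{\sigma^n_\tau}(\xi_n)\,d\tau\Big)^{1/q}.
$$
Since $L_n\to0$, (6) shows that $\sigma^n_\tau\to\rho_t$ narrowly for each $\tau$. The integrands are uniformly bounded by (2). Multiply by $n$, and apply Fatou's lemma for the limsup together with Lemma 1. ∎

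### 3.4 Proof of the Theorem

Let $\rho\in AC^p$. Integrating (10) with $\lambda=0$ gives the upper gradient inequality. By Young's inequality, (10) also gives
$$
\Delta(t):=E'(t)+\tfrac1q\mathcal D(\rho_t)+\tfrac1p|\rho'_t|^p\ge0\quad\text{a.e.}
$$
Since $\mathcal G_{s,t}(\rho)=\int_s^t\Delta$, both (ii) and (iii) say that $\Delta=0$ a.e. So they are equivalent.

**(ii) ⇒ (i).** Fix $\varphi\in C_c^\infty(\mathbb R^d)^2$. Apply Young's inequality to (10) and use $\Delta(t)=0$. For a.e. $t$ we obtain
$$
\lambda\Phi'(t)\le\tfrac1qH_{\rho_t}(-V_t+\lambda\varphi)-\tfrac1qH_{\rho_t}(-V_t)\qquad\text{for all }\lambda\in\mathbb R .
$$
Both sides vanish at $\lambda=0$, so their derivatives there agree. By (4), this says
$$\Phi'(t)=[\varphi,J_{\rho_t}].$$
Integrating gives (5) for the flux $J_{\rho_t}$, whose action $\mathcal D(\rho_t)$ is bounded. Thus $\rho$ is a weak solution.

**(i) ⇒ (ii).** Rescale the path $(\rho_\tau,J_{\rho_\tau})$ from $[s,t]$ to $[0,1]$. By (4),
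$$
\mathcal T(\rho_s,\rho_t)^p\le(t-s)^{p-1}\int_s^t\mathcal D(\rho_\tau)\,d\tau .
$$
Since $\mathcal D$ is bounded, $\rho\in AC^p$. Lebesgue differentiation gives $|\rho'_t|^p\le\mathcal D(\rho_t)$ a.e.

Let $t_k=kT/n$, and put $W^n_t=\frac12(V_{t_k}+V_{t_{k+1}})$ for $t\in[t_k,t_{k+1})$. Then $W^n_t\to V_t$ by narrow continuity. Summing (8) over the partition and using (5),
$$
E(T)-E(0)=\int_0^T[W^n_t,J_{\rho_t}]\,dt\ \longrightarrow\ \int_0^T[V_t,J_{\rho_t}]\,dt=-\int_0^T\mathcal D(\rho_t)\,dt .
$$
The convergence is dominated, by (3) and $|\bar\nabla W^n_t|\le C|x-y|$. Hence $\mathcal G_{0,T}(\rho)\le0$. Equality holds because $\Delta\ge0$. ∎

### 3.5 Cases (b) and (c)

Hypothesis (a) was used only for (9), and (9) is needed only for the sequences $\rho_n=\sigma^n_\tau$ of Lemma 2. In the other two cases Lusin's theorem supplies $Z$.

Under (b), $H_\rho(\xi)\le C\|\xi\|_\infty^q$. So (6) holds with $\|\xi\|_\infty$ in place of $\operatorname{Lip}\xi$, and these sequences converge in total variation. By (1), $\int_{Z^c}w\,d\Lambda_{\rho_n}\to\int_{Z^c}w\,d\Lambda_\rho$ for every Borel set $Z$. Apply Lusin's theorem to $\eta$ and the finite measure $w\Lambda_\rho$.

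Under (c), for each $\theta>0$ there is $C_\theta$ with $\Gamma_\sigma\le\theta\Lambda_\sigma+C_\theta\,\mu\otimes\mu$ for all admissible $\sigma$. Indeed, if $R\wedge S<\infty$ the densities are bounded. Otherwise $m$ is nondecreasing, so $m(r,s)\le m(r+s,r+s)\le\theta(r+s)+C_\theta$ and $\kappa=0$. Choose $\theta$ small using (2), then apply Lusin's theorem to $\eta$ and the finite measure $w\,\mu\otimes\mu$. ∎

## 4. Comparison with the printed statement

The Theorem gives Theorem 3.26 and Corollary 3.25 of [HPS], with the corrections below. It does not need their assumptions of finite $p$-th moments of $\mu$ and $\rho_t$, or strict positivity of $m$. As in [EHPS], the metric derivative is the forward one.

**The exponent in the flux.** Definition 2.8 of [HPS] puts $m^{q-1}$ into the flux. The action, the dissipation and the gradient formula in Theorem 3.14 of that paper all correspond to the first power of $m$, which is used here. The two choices agree for $p=2$. For $p\ne2$ they give different equations already on two vertices, so the Theorem rules out the printed exponent. Definition 2.8 also transposes the arguments of $m_\infty$, where we follow Definition 2.6.

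**Continuity of the weight.** Condition (W) of [HPS] asks that $\eta|_G$ be continuous. Case (a) covers every weight that is continuous off the diagonal. It also covers what the proof in [HPS] uses: the cutoffs in Appendix A exist only if $G$ is closed off the diagonal, and then (W) implies (a). Changing $\eta$ on a symmetric set whose sections are all $\mu$-null affects nothing, so open cutoffs are covered too when $\mu$ charges no sphere.

Read literally, (W) alone is not sufficient. Take $d=1$, $p=2$, $\beta_i=1$, $m(r,s)=r$, $x_n=4^{-n}$ and
$$
\mu=\delta_0+\delta_1+\sum_{n\ge1}2^{-n}\delta_{x_n},\qquad\eta(x,y)=|x-y|^{-1}1_{\{0<|x-y|<1\}} .
$$
Let $K^{11}(x,y)=P(x)+P(y)$, where $P$ is Lipschitz, $P=1$ on $[0,\frac14]$ and $P(1)=0$. Let the other kernels vanish and keep the second species at rest. All printed hypotheses hold. Consider
$$
\rho^1_t=e^{-2t}\delta_0+(1-e^{-2t})\delta_1 .
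$$
Since $(0,1)\notin G$, we have $J_{\rho_t}=0$ and $\mathcal D(\rho_t)=0$. So this nonconstant curve is not a weak solution.

Lowering the mass at $x$ from $b$ to $b'$ along one edge $(x,y)$ has $\mathcal T$-cost at most
$$\frac{2(\sqrt b-\sqrt{b'})}{\sqrt{\eta(x,y)\mu\{y\}}},$$
as one sees by making the square root of the mass affine in time. To go from $\rho_s$ to $\rho_t$, move all the mass at $0$ to $x_n$, send the required part to $1$, and return the rest to $0$. The first and last costs vanish as $n\to\infty$. Hence $\mathcal T(\rho_s,\rho_t)\le2(e^{-s}-e^{-t})$ and $|\rho'_t|\le2e^{-t}$.

Replacing "$<1$" by "$\le1$" in $\eta$ gives a weight satisfying (a). Its quasi-metric is no larger, and its dissipation at $\rho_t$ is $e^{-2t}$. So (10) with $\lambda=0$ yields $2e^{-2t}\le e^{-t}|\rho'_t|$. Thus $|\rho'_t|=2e^{-t}$, and for the original weight
$$
\mathcal G_{0,T}(\rho)=\int_0^T\big(-2e^{-2t}+0+2e^{-2t}\big)\,dt=0 .
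$$
So (ii) holds and (i) fails.

**Isolated vertices.** We impose finite thresholds $R,S$ at $\mu$-a.e. vertex. The formula in [HPS] imposes them along edges, which is the same unless isolated vertices have positive measure. For curves admissible in that sense, the proof carries over when $G$ is open (as it is for continuous weights) and in case (b). Restrict $\Gamma_\sigma$ to $G$ and read the inequalities of Step 1 on $G$. They survive narrow limits if $G$ is open, and total variation limits always.

**Scope.** The subsequent stability and existence statements [HPS, Theorems 3.29 and 3.30] are not claimed here. Both need further hypotheses, as two examples with $p=2$ and kernels of the above form show.

- *Stability.* Let $m=\sqrt r$, $\mu=dx|_{[0,1]}+\delta_2$, $\eta=1$ between distinct vertices, $P=1$ on $[0,1]$ and $P(2)=0$. The equation on $[0,1]$ is $\partial_tu=-\sqrt u$. If $|A_n|=\frac12$ and $1_{A_n}\rightharpoonup\frac12$, the solutions $(\sqrt2-t/2)^21_{A_n}$, $t\le1$, converge weakly to a function that is not a solution.
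- *Existence.* Let $R=S=1$, $m=r$ and $\mu=\frac12(\delta_0+\delta_1)$. The only admissible measure is $\mu$, and it is not stationary if $\eta(0,1)>0$ and $P(0)\ne P(1)$.
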